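\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Complete Ionization of a Model Quantum System\\ without Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a particle bound by a one dimensional delta well escapes
completely when the depth of the well is modulated by any nonconstant
trigonometric polynomial. The frequencies need not be commensurate, and there
is no smallness or Diophantine condition. The survival probability is
$O(t^{-3})$, and its leading term is $t^{-3}$ times an almost periodic
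function. This follows from a necessary and sufficient condition for a uniform
$t^{-3/2}$ local decay estimate under an arbitrary bounded measurable forcing.
The condition holds for irregular pulse trains and for an open dense set of
almost periodic forcings. For every nonconstant periodic waveform it holds at
all strengths outside a discrete set, with no genericity assumption on the
waveform.
\end{abstract}

\section{Introduction}

Whether a bound particle eventually escapes when it is driven by an external
field is a basic question about the time dependent Schr\"odinger equation. For
weak fields the expected answer comes from Fermi's golden rule, which has been
justified for small periodic and almost periodic perturbations
\cite{SW,KW}. Escape is also known for Markovian potentials \cite{Pi}. For
deterministic fields of arbitrary strength, rigorous answers have come from
particular models. Costin, Lebowitz and Rokhlenko \cite{CLR} showed that a
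delta well on the line is fully ionized when its depth is modulated by a
periodic trigonometric polynomial, and for a single harmonic they obtained a
$t^{-3}$ law for the survival probability. With R.~D.~Costin \cite{CCLR} they
proved ionization for all bounded periodic modulations satisfying a genericity
condition, and they found periodic modulations that do not ionize. Later work
treated point interactions in three and two dimensions \cite{CDFM,BCT}, dipole
coupling \cite{CLS}, Coulomb binding \cite{CLT} and periodic kicks \cite{Bal}.

All of these results for strong deterministic fields use periodicity. With two
incommensurate frequencies the multiphoton thresholds, which are the branch
points of the Laplace transform in \cite{CLR,CCLR}, become dense, and the
compactness behind the Floquet reduction is lost. Soffer and Wu \cite{SoWu}
proved local decay for large quasi-periodic potentials in high dimensions, but
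on the scattering subspace, which leaves open whether a given bound state
belongs to that subspace. We know of no earlier result that decides ionization
for a forcing as simple as $r(\cos t+\cos\sqrt2\,t)$ with $r$ large.

Here we remove periodicity from the theorem of \cite{CLR}, and obtain the exact
decay exponent together with its coefficient (Theorems \ref{t:main} and
\ref{t:late}). The underlying result characterizes all bounded forcings for
which a uniform $t^{-3/2}$ estimate holds (Theorem \ref{t:crit}). It covers the
class treated in \cite{CCLR}, now with a rate, as well as many forcings that
are not almost periodic (Theorem \ref{t:classes}). It also gives new
information in the periodic case: any nonconstant waveform, generic or not,
ionizes at all strengths outside a discrete set (Theorem \ref{t:strength}).

The proof draws on several known ideas. That a real forcing excludes the
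radiating modes of a Floquet solution, after which one examines the lowest
remaining mode, is the central observation of \cite{CCLR}. Passing to limits of
time translates and applying the Titchmarsh theorem is the method used by
Komech and Komech \cite{KK} for a nonlinear Klein--Gordon equation. Testing
invertibility on limit equations goes back to Favard; see \cite{CWL}. We also
use Shnol's cutoff argument \cite[Section 2.4]{CFKS}. The inheritance of power
decay by an inverse kernel is in the spirit of \cite{Ja}, and our treatment of
the tails in that of \cite{CNW}. The versions needed here are proved below.

\subsection{Description of the model}

In the units of \cite{CLR} the Hamiltonian is
\begin{equation}
H(t)=-\partial_x^2-2a(t)\delta(x),\qquad a=1+\eta,\qquad
\eta\in L^\infty(\R)\ \text{real}.
\end{equation}
For $\eta=0$ there is one bound state, $u_b(x)=e^{-|x|}$, with energy $-1$. If
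$U(t,s)$ is the evolution from time $s$ to time $t$, the survival amplitude is
\[
\theta(t,s)=e^{-i(t-s)}\langle u_b,U(t,s)u_b\rangle .
\]
The function studied in \cite{CLR} is $\theta(t,0)$.

We write $\hat f(\xi)=\int e^{-i\xi t}f(t)\,dt$ and $\spec f=\supp\hat f$, in
the sense of tempered distributions. ``Almost periodic'' is meant in Bohr's
sense; periodic forcings need only be bounded and measurable. Put
\[
\zeta=e^{i\pi/4},\quad c_0=\frac1{2\sqrt\pi},\quad \jap x=1+|x|,\quad
\rho(t)=(1+|t|)^{-3/2},
\]
and $w(t)=\min(t^{-1/2},t^{-3/2})$ for $t>0$. Functions given on a right half
line are extended by zero. Splitting the convolution integrals at $t/2$ shows
that
\begin{equation}\label{conv}
w*w+w*\rho\le C\rho .
\end{equation}

Let $G_x(t)=(4\pi it)^{-1/2}e^{ix^2/4t}$ for $t>0$. The solution with data
$\psi_s\in L^2$ at time $s$ is defined by Duhamel's formula,
\begin{equation}\label{duh}
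\psi(x,t)=(e^{i(t-s)\partial_x^2}\psi_s)(x)+2i\,\big(G_x*(af)\big)(t),\qquad
f=f^{\rm free}+2i\,G_0*(af).
\end{equation}
Here $f$ and $f^{\rm free}$ are the values at $x=0$, for $t>s$, of $\psi$ and of
the free solution. A Volterra equation whose kernel is $O((t-\tau)^{-1/2})$ has
a unique solution in each $L^p(s,T)$, given by its Neumann series. We use this
fact repeatedly.

The evolution is isometric even for rough $a$. Indeed, for $g\in L^2(s,T)$ let
$Sg=\int_s^Tg(\tau)e^{i(s-\tau)\partial_x^2}\delta\,d\tau$. By Plancherel's
theorem,
\[
\|Sg\|_2^2=2\Re\int_s^T\bar g\,(G_0*g)\,dt\le C_{T-s}\|g\|_2^2 .
\]
Since $f^{\rm free}=S^*\psi_s$, we have $f\in L^2(s,T)$. With $g=2af$,
\[
\|\psi(T)\|_2^2-\|\psi_s\|_2^2=\|\psi_s+iSg\|_2^2-\|\psi_s\|_2^2
=2\Im\int_s^T\bar gf\,dt=0 .
\]

We now rewrite (\ref{duh}) with an integrable kernel. For $t>0$ set
\[
k_x(t)=c_0t^{-3/2}\int_0^\infty e^{-u}\,z\,e^{-z^2/4t}\,du,\qquad
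z=u+\bar\zeta|x| .
\]
Since $\Re z^2\ge0$, this formula and one integration by parts in $u$ give
\begin{equation}\label{kx}
|k_x(t)|\le C\jap x\,w(t),\qquad
\lim_{t\to\infty}t^{3/2}k_x(t)=c_0(1+\bar\zeta|x|).
\end{equation}
The Laplace transforms of $k_x$ and $G_x$ are
\[
\frac{e^{-\bar\zeta|x|\sqrt p}}{1+\sqrt p}\qquad\text{and}\qquad
\frac{e^{-\bar\zeta|x|\sqrt p}}{2\zeta\sqrt p}.
\]
Consequently
\begin{equation}\label{ident}
2iG_x=\zeta k_x+k_x*(2iG_0),\qquad
k_x*G_y=G_{|x|+|y|}-(2\zeta)^{-1}k_{|x|+|y|}.
\end{equation}
The function $k=k_0$ is positive and has integral $1$. Let $K$ be convolution
with $k$. For real bounded $b$ put $m_b=1+\zeta b$, and let $m=m_a$.

Applying $I-K$ to the second equation in (\ref{duh}) gives
$f=(I-K)f^{\rm free}+K(mf)$. For the data $\delta(x-y)$ this says that
$f=(2\zeta)^{-1}f_y$, where
\begin{equation}\label{fy}
f_y=k_y(\cdot-s)+K(mf_y),\qquad f_y(t)=0\ \text{ for }t<s .
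\end{equation}
By (\ref{ident}), $2iG_x*(af)=k_x*(mf)-k_x*G_y(\cdot-s)$. The integral kernel
of $U(t,s)$ is therefore given by
\begin{equation}\label{U}
2\zeta\,U(t,s;x,y)=\big[2\zeta(G_{x-y}-G_{|x|+|y|})+k_{|x|+|y|}\big](t-s)
+\big(k_x*(mf_y)\big)(t).
\end{equation}
In particular $\Gamma(t,s):=2\zeta U(t,s;0,0)=f_0(t)$ is the resolvent kernel
of (\ref{fy}). As Volterra operators,
\begin{equation}\label{res}
\Gamma=K+Km\Gamma=K+\Gamma mK,\qquad (I-Km)^{-1}=I+\Gamma m .
\end{equation}
For bounded $t-s$ the Neumann series gives $|\Gamma(t,s)|\le C(t-s)^{-1/2}$.

\section{Results}

The estimate at the center of the paper is
\begin{equation}\tag{D}\label{D}
|U(t,s;x,y)|\le C\,\jap x\jap y\,(t-s)^{-3/2}\qquad(t>s\ge0,\ x,y\in\R).
\end{equation}
It gives $|\theta(t,s)|^2\le C(t-s)^{-3}$. By density and isometry it also
gives complete ionization of every state:
\[
\lim_{t\to\infty}\int_{|x|<R}|U(t,s)\psi|^2\,dx=0\qquad(\psi\in L^2,\ R<\infty).
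\]

\begin{theorem}\label{t:main}
Let
\[
\eta(t)=A_0+\sum_{j=1}^n\big[A_j\sin(\omega_jt)+B_j\cos(\omega_jt)\big]
\]
be nonconstant, with arbitrary real $A_j,B_j,\omega_j$. Then \eqref{D} holds,
so ionization is complete and the survival probability is $O(t^{-3})$. The
exponent is exact: $\limsup_{t\to\infty}t^3|\theta(t,s)|^2>0$ for all starting
times $s$ outside a discrete set.
\end{theorem}

For general forcing we need two definitions. Let $\Omega(a)$ be the set of
weak-$*$ limits in $L^\infty(\R)$ of sequences $a(\cdot+t_n)$ with
$t_n\to+\infty$. It is weak-$*$ compact and invariant under translations. For
periodic $a$ it consists of the translates of $a$. For almost periodic $a$ it
is their uniform closure, and all its elements have the same spectrum.

Let $X=L^2(\R,\rho\,dt)$. This space contains $L^\infty$, and
$\int\rho|f|<\infty$ for $f\in X$. We call a real $b\in L^\infty(\R)$
\emph{trapping} if there is a nonzero $f\in X$ with
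\begin{equation}\label{trap}
f=K(m_bf)\ \text{ on }\R,\qquad \spec f\subset[0,\infty).
\end{equation}
To interpret this, note that
\[
\hat k=\frac1{1+\zeta\lambda},\qquad
\lambda(\xi)=\begin{cases}\sqrt\xi,&\xi\ge0,\\ -i\sqrt{|\xi|},&\xi<0.\end{cases}
\]
Thus the equation in (\ref{trap}) is an integrated form of
$\lambda(-i\partial_t)f=bf$. A component $e^{i\xi t}$ of $f$ generates the wave
$e^{i\xi t-\lambda(\xi)|x|}$, which carries probability to infinity exactly
when $\xi<0$. So (\ref{trap}) describes a solution, defined for all times, that
emits no radiation.

\begin{theorem}\label{t:crit}
For real $a\in L^\infty(\R)$ the following are equivalent:
\begin{enumerate}
\item[(i)] no element of $\Omega(a)$ is trapping;
\item[(ii)] $I-Km$ is invertible on $L^\infty(0,\infty)$;
\item[(iii)] the estimate \eqref{D} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:classes}
The estimate \eqref{D} holds if every $b\in\Omega(a)$ is nonconstant and has at
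least one of the following properties:
\begin{enumerate}
\item[(a)] $\spec b$ is bounded;
\item[(b)] $b$ is constant on some set of positive measure;
\item[(c)] $b=\sum_j C_je^{ij\omega t}$ is periodic, and $(1,0,0,\dots)$ lies in
the closed span in $\ell^2$ of the sequences $(C_n,C_{n+1},\dots)$, $n\ge1$.
\end{enumerate}
\end{theorem}

Case (a) covers all nonconstant almost periodic $\eta$ with bounded spectrum,
and so gives \eqref{D} in Theorem \ref{t:main}. Property (c) is the genericity
condition of \cite{CCLR}; it is unchanged by translation.

Case (b) covers pulse trains with irregular shapes and timing. Suppose that,
for some $L,d>0$, every interval of length $L$ in $[0,\infty)$ contains an
interval of length $d$ on which $\eta=0$, and also an interval $J$ with
$|\int_J\eta|\ge d$. Both properties pass to weak-$*$ limits, so \eqref{D}
holds.

\subsection{Solutions that do not radiate}

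For $\varepsilon\ge0$ let $K_\varepsilon$ be convolution with
$e^{-\varepsilon t}k(t)$. Its symbol is $1/(1+\zeta\lambda_\varepsilon)$, where
$\lambda_\varepsilon(\xi)=\bar\zeta(\varepsilon+i\xi)^{1/2}$. We have
$\Im\lambda_\varepsilon\le0$ everywhere. On the open set
\[
O_\varepsilon=\R\quad(\varepsilon>0),\qquad O_0=(-\infty,0),
\]
the function $\lambda_\varepsilon$ is smooth and $\Im\lambda_\varepsilon<0$.

\begin{lemma}\label{l:comp}
Fix $\varepsilon\ge0$. Suppose that $b_n\to b$ weak-$*$, that $f_n$ is bounded
in $X$, and that $e_n=f_n-K_\varepsilon(m_{b_n}f_n)\to0$ in $L^2_{\rm loc}$.
Then a subsequence of $f_n$ converges, in $L^2_{\rm loc}$ and weakly in $X$, to
a solution of $f=K_\varepsilon(m_bf)$. If in addition $f_n$ is bounded in
$L^\infty$ and $\|e_n\|_\infty\to0$, the convergence holds in
$L^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
For a bounded interval $J$ the map $K_\varepsilon:X\to L^2(J)$ is compact.
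Indeed, the part of the kernel on $[0,R]$ gives a convolution with an $L^1$
function between bounded intervals, which is compact. The rest has norm
$O(R^{-1/4})$ by the Cauchy--Schwarz inequality.

Hence a subsequence of $f_n$ converges in $L^2_{\rm loc}$, and weakly in $X$,
to some $f$. Then $b_nf_n\to bf$ weakly in $X$, and the equation passes to the
limit. In the last case the functions $K_\varepsilon(m_{b_n}f_n)$ are uniformly
bounded and equicontinuous.
\end{proof}

\begin{proposition}\label{p:key}
Suppose that $I-Km$ is not invertible on $L^\infty(0,\infty)$. Then for some
$b\in\Omega(a)$ the operator $I-Km_b$ is not bounded below on $L^2(\R)$.
Moreover, some $b'\in\Omega(a)$ is trapping, with a solution $f$ of
\eqref{trap} satisfying
\begin{equation}\label{norm}
\int_0^1|f|^2dt=1,\qquad \int\rho|f|^2dt\le9 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a bounded solution of a limit equation.}
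On $L^\infty(0,\infty)$ the operator $K_\varepsilon$ is norm continuous in
$\varepsilon$, and its norm tends to $0$ as $\varepsilon\to\infty$. So there is
a largest $\varepsilon\ge0$ for which $I-K_\varepsilon m$ is not invertible.
This operator is a norm limit of invertible ones, and hence is not bounded
below.

Choose $f_n\in L^\infty(0,\infty)$ with $\|f_n\|_\infty=1$ and
$\|f_n-K_\varepsilon(mf_n)\|_\infty\to0$. Choose $t_n\ge0$ with
$\|f_n\|_{L^\infty(t_n,t_n+1)}\ge\frac12$. Along a subsequence,
$a(\cdot+t_n)\to b$ weak-$*$, and by Lemma \ref{l:comp} the functions
$f_n(\cdot+t_n)$ converge to a nonzero bounded solution of
\[
f=K_\varepsilon(m_bf)\quad\text{on }\R .
\]
If $t_n$ had a bounded subsequence, $f$ would vanish on a left half line, and
then everywhere by Volterra uniqueness. Thus $t_n\to\infty$ and
$b\in\Omega(a)$.

\smallskip
\emph{Step 2: $I-K_\varepsilon m_b$ is not bounded below on $L^2(\R)$.}
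This is clear if $f\in L^2$. Otherwise let $\chi_L(t)=\max(0,1-|t|/L)$, so that
$\|\chi_Lf\|_2\to\infty$ as $L\to\infty$. We have
\[
(I-K_\varepsilon m_b)(\chi_Lf)(t)=\int_0^\infty e^{-\varepsilon\sigma}k(\sigma)
\big[\chi_L(t)-\chi_L(t-\sigma)\big](m_bf)(t-\sigma)\,d\sigma .
\]
By Minkowski's inequality the $L^2$ norm of this function is at most
\[
C\|m_bf\|_\infty\int_0^\infty\sigma^{-3/2}\sqrt L\,\min(1,\sigma/L)\,d\sigma
=4C\|m_bf\|_\infty ,
\]
which is independent of $L$.

\smallskip
\emph{Step 3: approximate solutions radiate little.}
By Step 2 there are unit vectors $u_n\in L^2$ with
$e_n=u_n-K_\varepsilon(m_bu_n)\to0$ in $L^2$. Put $g_n=K_\varepsilon(m_bu_n)$.
Then $g_n\in H^{1/2}(\R)$, $\|g_n\|_2\to1$, and
\[
e_n':=g_n-K_\varepsilon(m_bg_n)=K_\varepsilon(m_be_n)\to0,\qquad
\lambda_\varepsilon(-i\partial_t)g_n=bg_n+\bar\zeta m_be_n .
\]
Define $v_n$ by $\hat v_n=(-\Im\lambda_\varepsilon)^{1/2}\hat g_n$. Multiply the
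last equation by $\bar g_n$, integrate, and take imaginary parts. Since $b$ is
real,
\[
\|v_n\|_2^2\le\|m_b\|_\infty\|e_n\|_2\|g_n\|_2\to0 .
\]

\smallskip
\emph{Step 4: choice of a time origin.}
Let $\delta_n=\|v_n\|_2^2+\|e_n'\|_2^2+1/n$ and
\[
N_n=|g_n|^2+\delta_n^{-1}\big(|v_n|^2+|e_n'|^2\big).
\]
Since $\int\rho=4$, for large $n$ we have
\[
\int_\R\!\int_\R\rho(t)N_n(t+\tau)\,dt\,d\tau\le4\big(\|g_n\|_2^2+1\big)
<9\int_\R\!\int_0^1|g_n(t+\tau)|^2dt\,d\tau .
\]
So the strict inequality between the inner integrals holds at some
$\tau=\tau_n$. Translate $b,g_n,v_n,e_n'$ by $\tau_n$, and multiply the last
three by a common constant so that $\int_0^1|g_n|^2=1$. Then $\|g_n\|_X^2\le9$,
while $v_n$ and $e_n'$ tend to $0$ in $X$.

Along a subsequence $b(\cdot+\tau_n)\to b'\in\Omega(a)$. By Lemma \ref{l:comp},
$g_n$ converges to a solution of $f=K_\varepsilon(m_{b'}f)$ satisfying
(\ref{norm}). If $\hat\chi\in C_c^\infty(O_\varepsilon)$, then
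$\hat\chi_1=(-\Im\lambda_\varepsilon)^{-1/2}\hat\chi$ defines a Schwartz
function $\chi_1$, and
\[
\int\bar\chi\,g_n=\int\bar\chi_1v_n\to0 .
\]
Hence $\spec f$ does not meet $O_\varepsilon$. Since $f\ne0$, this forces
$\varepsilon=0$ and $\spec f\subset[0,\infty)$. Step 2, now with
$\varepsilon=0$, gives the first assertion.
\end{proof}

\subsection{The decay estimate}

We now prove Theorem \ref{t:crit}. Proposition \ref{p:key} shows that (i)
implies (ii).

\medskip\noindent
\emph{Proof that} (ii) \emph{implies} (iii).
Let $N$ be the norm of the inverse in (ii). Suppose that $u$ is bounded on
$(0,T)$ and vanishes before time $s\ge0$. By Volterra uniqueness,
\begin{equation}\label{stab}
\|u\|_{L^\infty(s,T)}\le N\|u-K(mu)\|_{L^\infty(s,T)} .
\end{equation}

For $0<\gamma\le1$ let $W(t)=(1+\gamma t)^{3/2}$. We claim that
\begin{equation}\label{comm}
E(\gamma):=\sup_{t>0}\int_0^tk(t-\tau)\Big(\frac{W(t)}{W(\tau)}-1\Big)d\tau
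\longrightarrow0\qquad(\gamma\to0).
\end{equation}
The range $\tau>t/2$ contributes at most
\[
\int_0^\infty k(\sigma)\min\big(W(\sigma)-1,\,2\big)\,d\sigma ,
\]
which tends to $0$ by dominated convergence. In the range $\tau<t/2$ we have
$k(t-\tau)\le Ct^{-3/2}$. If $\gamma t\le1$, this range contributes at most
$Ct^{-3/2}\cdot t\cdot\gamma t\le C\gamma^{1/2}$. If $\gamma t>1$, it
contributes at most $C\gamma^{3/2}\int_0^\infty W^{-1}d\tau=2C\gamma^{1/2}$.
This proves (\ref{comm}). Fix $\gamma$ with
$N\|m\|_\infty E(\gamma)\le\frac12$.

Suppose that $f=h+K(mf)$, where $f$ and $h$ vanish before $s\ge0$ and
$|h(t)|\le\rho(t-s)$. Apply (\ref{stab}) to $u=W(\cdot-s)f$, which is bounded on
bounded intervals. By the definition of $E(\gamma)$,
\[
\|u\|_{L^\infty(s,T)}\le N\big(1+\|m\|_\infty E(\gamma)\|u\|_{L^\infty(s,T)}\big).
\]
Hence $|u|\le2N$, and so $|f(t)|\le C\rho(t-s)$ with $C$ independent of $s$.

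The function $f_y-k_y(\cdot-s)$ solves such an equation with source
$K(mk_y(\cdot-s))$. By (\ref{conv}) and (\ref{kx}) this source is at most
$C\jap y\rho(t-s)$. Therefore
\begin{equation}\label{fyb}
|f_y(t)|\le C\jap y\,w(t-s),\qquad |\Gamma(t,s)|\le Cw(t-s).
\end{equation}
Finally, $|G_{x-y}(t)-G_{|x|+|y|}(t)|\le C|x||y|t^{-3/2}$. Inserting these
bounds in (\ref{U}) gives \eqref{D}. \qed

\medskip\noindent
\emph{Proof that} (iii) \emph{implies} (i).
Taking $x=y=0$ in \eqref{D}, and using the short time bound on $\Gamma$, we get
$|\Gamma(t,s)|\le Cw(t-s)$ for $t>s\ge0$. Let $b$ be the weak-$*$ limit of
$a_n=a(\cdot+t_n)$, where $t_n\to\infty$, and let $f\in X$ solve $f=K(m_bf)$.
We show that $f=0$.

Fix $s\in\R$, and for $t>s$ put
\[
h(t)=\int_{-\infty}^sk(t-\tau)m_b(\tau)f(\tau)\,d\tau .
\]
The restriction of $f$ to $(s,\infty)$ solves the Volterra equation with
coefficient $m_b$ and source $h$. Let $f_n$ solve the same equation with
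$m_{a_n}$ in place of $m_b$. As soon as $s+t_n\ge0$, (\ref{res}) gives
$|f_n|\le|h|+Cw*|h|$.

Since $K$ is compact on $L^2(s,T)$, the sequence $f_n$ is precompact there.
Every limit solves the equation with $m_b$, and so equals $f$. Thus
$|f|\le|h|+Cw*|h|$ on $(s,\infty)$. By (\ref{conv}),
\[
|f(t)|\le C\int_{-\infty}^s\rho(t-\tau)|f(\tau)|\,d\tau
\qquad\text{for a.e. }t>s+1 ,
\]
with $C$ independent of $s$. Letting $s\to-\infty$ gives $f=0$. \qed

\subsection{Absence of trapping}

Let $\mathcal H^2=\{F\in L^2(\R):\spec F\subset[0,\infty)\}$ be the Hardy space
of the upper half plane.

\begin{lemma}\label{l:hardy}
If $f\in X$ and $f=K(m_bf)$, then $\spec(bf)\subset\spec f$. If $b$ is
trapping, there is $F\in\mathcal H^2$ with $0\in\spec F$ and
$bF\in\mathcal H^2$.
\end{lemma}

\begin{proof}
Let $\hat\chi\in C_c^\infty(\R\setminus\spec f)$ and $u=\chi*(m_bf)\in X$. Then
$k*u=\chi*f=0$; the convolutions converge absolutely by (\ref{conv}). Since
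$\hat k$ is smooth and nonzero away from $0$, we get $\spec u\subset\{0\}$. So
$u$ is a polynomial, and it is constant because it lies in $X$. But then
$u=k*u=0$. This proves $\spec(m_bf)\subset\spec f$, and the first assertion
follows.

Now let $f$ be a nonzero solution of (\ref{trap}), let $\kappa=\min\spec f$,
and put
\[
F(t)=\frac{e^{-i\kappa t}f(t)}{t+i}\in L^2(\R).
\]
The Fourier transform of $(t+i)F$ is $i(\hat F'+\hat F)$, and its support has
minimum $0$. Hence $0\in\spec F$, and $\hat F=ce^{-\xi}$ on $(-\infty,0)$.
Square integrability forces $c=0$, so $F\in\mathcal H^2$. Since
$\spec(bf)\subset[\kappa,\infty)$, the same argument gives
$bF\in\mathcal H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
By Theorem \ref{t:crit} it is enough to show that a nonconstant real $b$ with
one of the properties (a)--(c) admits no $F$ as in Lemma \ref{l:hardy}. Suppose
that there is such an $F$.

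(a) The spectrum of $b$ is symmetric and is not contained in $\{0\}$, so its
minimum is some $-\nu<0$. The Titchmarsh--Lions theorem
\cite[Theorem 4.3.3]{Ho} states that
\[
\min\supp(u*v)=\min\supp u+\min\supp v
\]
for nonzero compactly supported distributions on $\R$. Write $F=F_1+F_2$, where
$\hat F_1=\mathbf 1_{[0,1]}\hat F$. Then $\min\spec(bF_1)=-\nu$, while
$\spec(bF_2)\subset[1-\nu,\infty)$. Hence $-\nu\in\spec(bF)$, contradicting
$bF\in\mathcal H^2$. (For a trigonometric polynomial this is elementary: just
to the right of $-\nu$, $\widehat{bF}(\xi)$ is a nonzero multiple of
$\hat F(\xi+\nu)$.)

(b) A nonzero element of $\mathcal H^2$ is nonzero almost everywhere
\cite[Chapter II]{Ga}. If $b=c$ on a set of positive measure, then
$(b-c)F\in\mathcal H^2$ must vanish identically. Since $F\ne0$ almost
everywhere, $b\equiv c$, a contradiction.

(c) For almost every $\sigma\in(0,\omega)$ the sequence
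$(\hat F(\sigma+l\omega))_{l\ge0}$ is in $\ell^2$, and
\[
0=\widehat{bF}(\sigma-n\omega)=\sum_{l\ge0}\overline{C_{n+l}}\,
\hat F(\sigma+l\omega)\qquad(n\ge1).
\]
By (c) this sequence is orthogonal to $(1,0,0,\dots)$. So $\hat F=0$ almost
everywhere on $(0,\omega)$, contradicting $0\in\spec F$.
\end{proof}

\subsection{Behavior at late times}

\begin{theorem}\label{t:late}
Let $\eta$ be nonconstant, periodic or almost periodic, and suppose that
\eqref{D} holds. With $\Phi,\Phi^\sharp$ defined in \eqref{Phi} below, for
fixed $s,x,y$ and $t\to\infty$,
\begin{align}
U(t,s;x,y)&=\frac{\Phi(x,t)\Phi^\sharp(y,s)-ixy+o(1)}{4\sqrt{\pi i}\,(t-s)^{3/2}},
\label{Uas}\\
\theta(t,s)&=e^{-i(t-s)}\,\frac{q(t)q^\sharp(s)+o(1)}{4\sqrt{\pi i}\,(t-s)^{3/2}}.
\label{thas}
\end{align}
Here $q=\int\Phi(x,\cdot)u_b(x)\,dx$ and
$q^\sharp=\int\Phi^\sharp(y,\cdot)u_b(y)\,dy$ are periodic or almost periodic,
as $\eta$ is, and neither vanishes identically. They are real analytic if
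$\eta$ is a trigonometric polynomial.
\end{theorem}

This completes Theorem \ref{t:main}: there the zeros of $q^\sharp$ are
isolated, and $\limsup_{t\to\infty}|q(t)|>0$.

\begin{proof}
There are $t_n\to\infty$ with $a(\cdot+t_n)\to a$ uniformly. For bounded $t-s$,
$\Gamma$ depends continuously on $a\in L^\infty$. Hence (\ref{fyb}) holds for
all real $s<t$, and by (\ref{res}) the operator $I+\Gamma m$ is the inverse of
$I-Km$ on $L^\infty(\R)$. Define
\[
\varphi(t)=1+\int_{-\infty}^t\Gamma(t,\tau)m(\tau)\,d\tau,\qquad
\varphi^\sharp(s)=1+\int_s^\infty m(\tau)\Gamma(\tau,s)\,d\tau ,
\]
so that $\varphi=1+K(m\varphi)$, and put
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(x,t)&=1+\bar\zeta|x|+\int_{-\infty}^tk_x(t-\tau)m(\tau)\varphi(\tau)\,d\tau,\\
\Phi^\sharp(y,s)&=1+\bar\zeta|y|+\int_s^\infty k_y(\tau-s)m(\tau)\varphi^\sharp(\tau)\,d\tau .
\end{aligned}
\end{equation}

We use the following fact. Suppose that $|u|,|v|\le Cw$ and
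$t^{3/2}u(t)\to c$, and let $V(t)=t^{3/2}v(t)$, a bounded function. Then
\begin{equation}\label{tail}
t^{3/2}(u*v)(t)=c\int v+(u*V)(t)+o(1).
\end{equation}
Indeed, in $t^{3/2}\int_0^t u(t-\tau)v(\tau)\,d\tau$ the range $\tau<t/2$ tends
to $c\int v$ by dominated convergence. The remaining range differs from
$(u*V)(t)$ by at most
\[
\|V\|_\infty\int_0^\infty|u(\sigma)|\,
\Big|\mathbf 1_{\{\sigma<t/2\}}\Big(\frac t{t-\sigma}\Big)^{3/2}-1\Big|\,d\sigma ,
\]
which tends to $0$ for the same reason.

By translation we may take $s=0$. From $f_y=(I+\Gamma m)k_y$ and Fubini's
theorem,
\[
\int mf_y\,dt=\Phi^\sharp(y,0)-1-\bar\zeta|y| .
\]
Let $F=t^{3/2}f_y$, which is bounded. Equations (\ref{kx}), (\ref{fy}) and
(\ref{tail}) give
\[
F=c_0\Phi^\sharp(y,0)+K(mF)+o(1).
\]
Thus $(I-Km)\big(F-c_0\Phi^\sharp(y,0)\varphi\big)$ is bounded and tends to $0$
at $+\infty$. By (\ref{fyb}) the operator $I+\Gamma m$ preserves these two
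properties, so $F=c_0\Phi^\sharp(y,0)\varphi+o(1)$. A second use of
(\ref{tail}) now gives
\[
t^{3/2}\big(k_x*(mf_y)\big)(t)=c_0\big[\Phi(x,t)\Phi^\sharp(y,0)
-(1+\bar\zeta|x|)(1+\bar\zeta|y|)\big]+o(1).
\]
The bracket in (\ref{U}), multiplied by $t^{3/2}$, tends to
\[
c_0\big[-i(xy+|x||y|)+1+\bar\zeta|x|+\bar\zeta|y|\big]
=c_0\big[(1+\bar\zeta|x|)(1+\bar\zeta|y|)-ixy\big].
\]
Adding the two gives (\ref{Uas}). Then (\ref{thas}) follows by dominated
convergence, using \eqref{D} and the evenness of $u_b$.

It remains to study $q$. We have
$\varphi(\cdot+\tau)=\big(I-Km(\cdot+\tau)\big)^{-1}1$, and these inverses all
have the same norm. Hence
\[
\|\varphi(\cdot+\tau)-\varphi(\cdot+\tau')\|_\infty
\le C\|a(\cdot+\tau)-a(\cdot+\tau')\|_\infty ,
\]
so $\varphi$ inherits periodicity or almost periodicity from $a$. For a
trigonometric polynomial, $\tau\mapsto m(\cdot+\tau)$ is analytic with values
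in $L^\infty$, and therefore so is $\tau\mapsto\varphi(\cdot+\tau)$ near the
real axis. These properties pass to
\[
q={\rm const}+\ell*(m\varphi),\qquad \ell=\int k_xu_b(x)\,dx\in L^1,\qquad
\hat\ell=\frac2{(1+\lambda)(1+\zeta\lambda)} .
\]

Suppose that $q\equiv0$. Since $\hat\ell$ has no zeros, all Fourier--Bohr
coefficients of $m\varphi$ at nonzero frequencies vanish, so $m\varphi$ is
constant. Then $\varphi=1+m\varphi$ is constant, and it cannot be zero. Hence
$m$ is constant, a contradiction.

Finally, the resolvent kernel of the reversed forcing $a(-t)$ is
$\Gamma(-s,-t)$. So $q^\sharp(-\,\cdot)$ is the function $q$ of the reversed
forcing, and the same arguments apply to it.
\end{proof}

\subsection{Dependence on the strength of the forcing}

Fix a nonconstant real waveform $\eta_0\in L^\infty(\R)$. We call $r\in\R$
\emph{exceptional} if \eqref{D} fails for $\eta=r\eta_0$.

\begin{theorem}\label{t:strength}
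\begin{enumerate}
\item[(a)] If $\eta_0$ is periodic, every bounded interval contains only
finitely many exceptional $r$.
\item[(b)] If $\eta_0$ is almost periodic, there is $r_0>0$ such that no $r$
with $0<|r|<r_0$ is exceptional.
\item[(c)] The set of real $\eta$ satisfying \eqref{D} is open in $L^\infty$.
It contains a dense subset of the real almost periodic functions, and of the
real continuous functions of any given period.
\end{enumerate}
\end{theorem}

Nonzero exceptional values do occur in (a). By \cite[Theorem 2]{CCLR},
$\theta(t,0)\not\to0$ for certain $r$, $\omega$ and $0<\alpha<1$ when
\[
\eta_0(t)=\frac{2\alpha(\alpha-\cos\omega t)}{1+\alpha^2-2\alpha\cos\omega t}.
\]
This waveform violates the genericity condition, so the ionization theorem of
\cite{CCLR} applies to it for no $r$. Part (a) shows that it nevertheless
ionizes for all $r$ outside a discrete set. Part (b) needs no golden rule or
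nonresonance hypothesis.

\begin{proof}
(a) Let $2\pi/\omega$ be the period. Let $L^2_{\rm per}$ be the space of
locally square integrable functions $P=\sum_n P_ne^{in\omega t}$, and let
$\mathcal H^2_{\rm per}$ be the subspace on which $P_n=0$ for $n<0$.

Suppose that $r\ne0$ is exceptional, and let $a=1+r\eta_0$. Since $\Omega(a)$
consists of translates of $a$, Theorem \ref{t:crit} and Proposition
\ref{p:key} show that $I-Km$ is not bounded below on $L^2(\R)$. This operator
is the direct integral over $\sigma\in[0,\omega]$ of the operators
$I-K(\sigma)m$ on $L^2_{\rm per}$, where $K(\sigma)$ multiplies $P_n$ by
$\hat k(\sigma+n\omega)$. The operator $K(\sigma)$ is compact and norm
continuous in $\sigma$. If every fiber were injective, the fibers would have
uniformly bounded inverses. So for some $\sigma$ there is $P\ne0$ with
\[
\lambda(\sigma+n\omega)P_n=(aP)_n\qquad(n\in\mathbb Z).
\]
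As in \cite{CCLR}, multiplying by $\bar P_n$, summing, and taking imaginary
parts gives $P_n=0$ whenever $\sigma+n\omega<0$. After shifting the index we
have $P\in\mathcal H^2_{\rm per}$, $P_0\ne0$, and for some $\kappa\ge0$
\begin{equation}\label{floq}
(1+r\eta_0)P=\sum_{n\ge0}\sqrt{\kappa+n\omega}\,P_ne^{in\omega t}.
\end{equation}

The main point is that $\sqrt\kappa$ is an affine function of $r$. By
(\ref{floq}), $Q=\eta_0P$ belongs to $\mathcal H^2_{\rm per}$, and
$Q_0/P_0=(\sqrt\kappa-1)/r$. If $P',Q'$ come from another nonzero exceptional
value, then $QP'=Q'P$. Taking mean values gives $Q_0P_0'=Q_0'P_0$. Hence there
is a real number $\mu$, the same for all nonzero exceptional $r$, such that
\[
\sqrt\kappa=1+r\mu .
\]

For complex $r$ with $|\mu\Im r|<\sqrt\omega$ put $d_0(r)=1+r\mu$ and
$d_n(r)=((1+r\mu)^2+n\omega)^{1/2}$ for $n\ge1$. Let $\Lambda$ be the compact
operator on $\mathcal H^2_{\rm per}$ that multiplies the $n$th coefficient by
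$(1+n\omega)^{-1/2}$. Define $B(r):\mathcal H^2_{\rm per}\to L^2_{\rm per}$ by
\[
B(r)v=\sum_{n\ge0}d_n(r)(\Lambda v)_ne^{in\omega t}-(1+r\eta_0)\Lambda v .
\]
Since $d_n(r)(1+n\omega)^{-1/2}\to1$ locally uniformly in $r$, $B(r)$ is the
inclusion map plus a compact operator depending analytically on $r$. So
$M(r)=B(\bar r)^*B(r)$ is an analytic family of the form identity plus compact.
For real $r$ we have $\ker M(r)=\ker B(r)$. By (\ref{floq}) this kernel contains
$\Lambda^{-1}P\neq0$ at each nonzero exceptional $r$.

By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, such a family on a
connected open set is either nowhere invertible, or invertible outside a subset
with no accumulation point in that open set. It remains to exclude the first
alternative.

If it held, there would be nonzero real $r_j\to0$ and unit vectors
$v_j\in\ker B(r_j)$. Because $B(r)$ is the inclusion plus a compact operator, a
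subsequence converges in norm to a unit vector $v\in\ker B(0)$. Now $B(0)$
multiplies the $n$th coefficient by $1-(1+n\omega)^{-1/2}$, so $v$ is a nonzero
constant. Since $r_j\ne0$, the equation $B(r_j)v_j=0$ implies
$\eta_0\Lambda v_j\in\mathcal H^2_{\rm per}$. In the limit,
$\eta_0\in\mathcal H^2_{\rm per}$. A real function in this space is constant,
contrary to assumption.

\smallskip
(b) Suppose that $r_n\to0$ are nonzero and exceptional. Proposition \ref{p:key}
gives $\beta_n\in\Omega(\eta_0)$ and solutions $f_n$ of (\ref{trap}), with
$b=1+r_n\beta_n$, that satisfy (\ref{norm}). Pass to a subsequence along which
$\beta_n\to\beta\in\Omega(\eta_0)$ and, by Lemma \ref{l:comp}, $f_n\to f$. Then
$f\ne0$ and $f=(1+\zeta)Kf$.

The symbol $1-(1+\zeta)\hat k=\zeta(\lambda-1)/(1+\zeta\lambda)$ is smooth and
nonzero outside $\{0,1\}$, so $\spec f\subset\{0,1\}$. Since $f\in X$, it has
the form $c'+ce^{it}$. The equation gives $c'=0$, so $c\neq0$.

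By Lemma \ref{l:hardy} and $r_n\ne0$, we have
$\spec(\beta_nf_n)\subset[0,\infty)$. Since $\beta_nf_n\to\beta f$ weakly in
$X$, it follows that $\spec\beta\subset[-1,\infty)$. As $\beta$ is real,
$\spec\eta_0=\spec\beta\subset[-1,1]$. But then Theorem \ref{t:classes}(a) shows
that no $r\ne0$ is exceptional, a contradiction.

\smallskip
(c) Condition (ii) of Theorem \ref{t:crit} is open in $L^\infty$. Nonconstant
real trigonometric polynomials satisfy \eqref{D}, and those with admissible
frequencies are dense in each of the two spaces named.
\end{proof}

\section{Concluding remarks}

In this model the $t^{-3}$ law does not depend on periodicity or on the
arithmetic of the frequencies. No small divisors appear because the branch
points are never studied one at a time. They are all contained in a single
equation with an integrable kernel, and the only obstruction to uniform decay
is a solution of a limit equation that emits no radiation. The charge equation
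for a point interaction of strength $\alpha(t)$ in three dimensions
\cite{CDFM} has the same Volterra operator as (\ref{duh}), with
$a=-4\pi\alpha$, so the bound (\ref{fyb}) on $\Gamma$ applies there as well.

Theorem \ref{t:crit} characterizes the uniform estimate \eqref{D}, which is
stronger than ionization alone. For example, $a\equiv0$ is trapping, with
$f=1$, although a free particle escapes, at a slower rate. The constants in
\eqref{D} come from a compactness argument and are not explicit, so our results
do not describe the intermediate exponential regime found in \cite{CLR}. We
have also not determined whether the exceptional strengths form a discrete set
for every nonconstant almost periodic waveform. Theorems \ref{t:classes} and
\ref{t:strength} show that they do when the waveform is periodic or has bounded
spectrum, and that they never accumulate at $r=0$.

\end{document}
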